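# Blanchet's signs are an Euler characteristic: a short proof of the Blanchet–Khovanov algebra theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrig, Stroppel and Tubbenhauer identified the web algebra of Blanchet's $\mathfrak{gl}_2$-foams with an explicitly signed arc algebra, and deduced an equivalence of 2-categories of bimodules. We give a short proof over any field. Erasing the phantom facets of a foam costs a fourth root of unity, whose exponent is an Euler characteristic read off from a checkerboard colouring. Computing this exponent for three foams produces all the signs of the arc algebra.

## 1. Introduction

Let $K$ be a field. Let $\mathfrak W$ be the $\mathfrak{gl}_2$-web algebra, $\mathfrak W^\circ$ the subalgebra with one web for each cup diagram, and $\mathfrak A$ the Blanchet–Khovanov algebra. Definitions are recalled in §2. We prove the main theorem of [EST], including its refinement [EST, Theorem 4.1].

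**Theorem.** *There is an isomorphism of graded algebras $\Phi:\mathfrak W^\circ\to\mathfrak A$. It induces an equivalence of graded $K$-linear 2-categories*
$$\mathfrak W\text{-}\mathbf{biMod}^p_{\rm gr}\longrightarrow \mathfrak A\text{-}\mathbf{biMod}^p_{\rm gr}.$$
*This equivalence identifies the web bimodule $\mathfrak W(u)$ with the arc bimodule $\mathfrak A(t)$ whenever erasing the phantom edges of $u$ gives $t$.*

The printed definition of $\mathfrak A(t)$ needs a sign correction in order to define a bimodule; see the remark in §2.3.

**Previous proofs.** The proof in [EST, §4.5] rewrites products of foams in a basis while tracking the sign of every relation used. It treats four kinds of surgery in three shapes each. A version with parameters is in [EST2].

The most conceptual route I know is due to Beliakova, Hogancamp, Putyra and Wehrli [BHPW]. They use bicoloured isotopy to prove that foams and Bar-Natan cobordisms form equivalent bicategories, and so identify web algebras with Khovanov's arc algebras [Kh]. To reach the signed algebra $\mathfrak A$, one adds the isomorphism of arc algebras from [EST2, §4]. Krushkal and Wedrich [KW] construct related sign-coherent bases using flows.

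**What is new.** We compare foams with cobordisms by one closed formula, (2) below. It involves no choice of bases or normal forms, and it is functorial because Euler characteristic is additive. The same formula supplies a potential whose change under a surgery accounts for all four sign rules of $\mathfrak A$ (Lemma 5). We never rewrite a product of foams or use the sign in a local relation, and we need no bicoloured isotopy theorem.

**Credit and inputs.** Lemma 1 is closely related to the sign in the Robert–Wagner evaluation [RW, KK], taken at one particular colouring. Fourth roots of unity occur in [Ca, CMW], and shadings in [BHPW]. The cup basis is built from the same two moves as in [EST].

Beyond the definitions, we use Blanchet's result that his evaluation respects the defining relations [Bl, §1]. The appendix uses the loop theorem and Alexander's theorem. It is needed only because [EST] presents foams by relations rather than as a quotient by the kernel of the TQFT.

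## 2. Definitions

### 2.1. Khovanov's TQFT

Let $Z$ be the TQFT of $A=K[X]/(X^2)$ with counit $\varepsilon(1)=0$, $\varepsilon(X)=1$. A dot acts by $X$. For a collection $D$ of $c(D)$ circles,
$$Z(D)=K[X_C: C\subset D]/(X_C^2),\qquad \deg\prod_{C\in I}X_C=2|I|-c(D).$$
A merging saddle sends $1$ to $1$, and a splitting saddle sends $1$ to $X_{C_1}+X_{C_2}$. Both commute with dots.

We colour the complement of circles in the plane, or of a closed surface in space, in checkerboard fashion. The unbounded region is white. Write $0$ for white and $1$ for black, and let $\delta(C)$ be the colour just outside the circle $C$.

### 2.2. Webs and foams

A *boundary* is a finitely supported sequence $k\in\{0,1,2\}^{\mathbb Z}$ with $2n$ entries $1$ and sum $2\ell$. Write $2\omega_\ell$ for the standard boundary $(2,\dots,2)$.

A *web* is an upward oriented planar graph between two boundaries. Its edges are *thin* (label 1) or *phantom* (label 2). At each vertex, two thin edges merge into a phantom edge or a phantom edge splits into two thin ones. Products of webs are read from bottom to top, and $v^*$ is the reflection of $v$, reoriented upwards. A web from $2\omega_\ell$ to itself is *closed*, and $\mathbf 1$ is the identity web of $2\omega_\ell$.

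A *foam* is an embedded cobordism between webs, made of oriented thin and phantom facets, with dots on thin facets. Along each *seam* two thin sheets meet one phantom sheet. The thin sheets induce the same orientation on the seam, and the right-hand rule names one of them *positive* and the other *negative*. The reversed seams and phantom dots allowed in [EST] are by definition factors $-1$, so we omit them.

Erasing the phantom part of a web $W$ or foam $f$ leaves a 1-manifold $\hat W$ or a dotted surface $\hat f$. A foam between closed webs has degree $2\#\text{dots}-\chi(\hat f)$.

*Blanchet's evaluation* $\langle F\rangle\in K$ of a closed foam is defined by cutting along the seams [EST, Definition 2.10]:

* A thin facet with $b$ boundary circles gives its value under $Z$ in $A^{\otimes b}$.
* A phantom facet of genus $g$ with $b$ boundary circles gives $(-1)^{g+b-1}$. This is the TQFT of $K$ with counit $-1$.
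* At each seam, the factors $y$ and $z$ from the positive and negative sheets are contracted to $\varepsilon(y\bar z)$. Here the bar is the automorphism $X\mapsto -X$.

Foams are taken modulo isotopy and local relations that preserve this evaluation [Bl, §1], [EST, Definition 2.17]. We need only the following ones, and only up to the sign of each term.

**(R1)** Spheres, possibly dotted, are scalars. Two dots on a facet give zero. Dots move across seams.

**(R2)** A phantom neck can be cut. A thin neck is the sum of the two ways to cut it and dot one side.

**(R3)** A seam bounding an undotted thin disc can be removed by detaching the phantom facet and capping it off.

**(R4)** A *digon* is a face with two thin sides. Its *birth* is a foam from a single phantom edge, and its *death* is the reflected foam. The identity of a digon is a sum of two terms "death, then birth", each with one dot.

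**(R5)** A *square* is a face with three thin sides and one phantom side. Its birth is a foam from a thin edge and a parallel phantom edge. The identity of a square is "death, then birth". This is the squeezing relation.

All facets of these two births are discs. Some meet the source web in one arc, and the remaining *new* facets miss it.

* A digon birth has two new facets. They are thin and adjacent, and together form a disc.
* A square birth has two adjacent new thin facets, and one new phantom facet which ends on the phantom side of the square. Its thin surface is a product.

For a closed web $W$, let $\mathcal F(W)$ be the space of foams $\mathbf 1\to W$ modulo relations. A *cup web* is a web $v:2\omega_\ell\to k$. Rotating $v$ through a half turn about its bottom line sweeps out the multiplication foam $M_v:v^*v\to 1_k$. Extending it by identities, we define
$$fg=M_v\circ(f\otimes g)\in\mathcal F(W_1W_2)\qquad\text{for } f\in\mathcal F(W_1v^*),\ g\in\mathcal F(vW_2).$$
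Products with different middle webs are zero. This gives the algebra $\mathfrak W=\bigoplus_k\mathfrak W_k$ and a bimodule for every web $u$:
$$\mathfrak W_k=\bigoplus_{v,v'}\mathcal F(vv'^*)\{n\},\qquad \mathfrak W(u)=\bigoplus_{v,v'}\mathcal F(vuv'^*).$$
The sums run over cup webs. After bending the boundary, the product in $\mathfrak W_k$ is composition of foams between cup webs. The shift by $n$ puts the identity foams $1_v$ in degree zero.

For each *cup diagram* $\lambda$, that is, each crossingless matching of the entries $1$ of $k$, choose a cup web $w(\lambda)$ with thin part $\lambda$. Put
$$e_k=\sum_\lambda 1_{w(\lambda)},\qquad \mathfrak W^\circ=\bigoplus_k e_k\mathfrak W_ke_k.$$
We make a convenient choice in §5 and show in §6 that the choice is immaterial.

### 2.3. Arc diagrams

We identify boundaries with the balanced blocks of [EST] by $0,1,2\leftrightarrow\circ,\star,\times$. A *composite matching* $t$ is the thin part of a ladder web, together with the boundaries between its rungs. Every web is isotopic to a ladder web.

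We consider closed diagrams $D$ obtained by stacking cup diagrams, composite matchings and reflected cup diagrams, and by performing surgeries on them.

A point $z$ on a boundary $k$ has *position* $p(z)=\sum_{j\le z}k_j$. Modulo 2, this is the colour immediately to its right. An arc $\gamma$ with ends $z,z'$ has *length* $d(\gamma)=|p(z)-p(z')|$. Through strands have even length. Cups and caps have odd length, written $2s(\gamma)-1$. For a circle $C$, let $d(C)$ be its total length and put
$$q(C)=\tfrac14\,(d(C)-2).$$
This is an integer. Indeed, going round $C$, the arcs along which $p$ increases make up half of $d(C)$. An odd number of them are cups or caps, since the turning number is $\pm1$.

Let $V(D)=K[Y_C]/(Y_C^2)$, graded like $Z(D)$. The monomial $Y_I=\prod_{C\in I}Y_C$ stands for the orientation of $D$ whose clockwise circles are those in $I$. For a point $z$ on $C$, put
$$x_z=(-1)^{p(z)+\delta(C)}\,Y_C .$$
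A rightmost point of $C$ has position congruent to $\delta(C)$ modulo 2. So this sign is the "dot moving sign" of [EST] for a path from $z$ to a rightmost point.

A *surgery* replaces an outermost cup $\gamma$, with ends $i<j$, and its mirror cap by two vertical lines. The rules of [EST, §3.3] say that the associated map commutes with all $x_z$ and satisfies
$$1\mapsto(-1)^\tau\quad\text{(merge)},\qquad 1\mapsto(-1)^\tau(x_i-x_j)\quad\text{(split)}.$$
Here $\tau$ is as follows, with $C_{\rm in}$ the inner of two nested circles.

| surgery | $\tau$ |
|---|---|
| non-nested merge | $0$ |
| nested merge | $q(C_{\rm in})+s(\gamma)+1$ |
| non-nested split | $s(\gamma)$ |
| nested split | $q(C_{\rm in})$ |

Performing surgery on all cups of $\mu$, leftmost first, gives a product
$$V(D_1\mu^*)\otimes V(\mu D_2)\to V(D_1D_2).$$
This defines the multiplication of $\mathfrak A=\bigoplus_k\mathfrak A_k$ and its two actions on $\mathfrak A(t)$, where
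$$\mathfrak A_k=\bigoplus_{\lambda,\mu}V(\lambda\mu^*)\{n\},\qquad \mathfrak A(t)=\bigoplus_{\lambda,\mu}V(\lambda t\mu^*).$$
By the turning number again, the degree in $\mathfrak A_k$ counts clockwise cups and caps, as in [EST]. We do not assume associativity.

The two 2-categories in the Theorem have boundaries as objects. Their 1-morphisms are finite sums and tensor products of the $\mathfrak W(u)$, respectively the $\mathfrak A(t)$. Their 2-morphisms are bimodule maps of all degrees.

**Remark (the correction).** We measure lengths in the diagram in which the surgery takes place; compare [EST2]. In [EST, §3.4] the diagram is first straightened, downwards for the left action and upwards for the right action. Read literally, those two actions need not commute if $\operatorname{char}K\ne2$.

For example, let $t$ be the one-rung matching from $k=(1,2,1,1,1)$ to $l=(1,1,2,1,1)$. Commutation would force $\mathfrak A_k$ and $\mathfrak A_l$ to have the same structure constants. Number the thin points from 1 to 4, and take $\alpha=(12)(34)$ and $\beta=(14)(23)$. The product $(\alpha\beta^*)(\beta\alpha^*)$ is a non-nested merge followed by a non-nested split. The split has $s=1$ for $k$ and $s=2$ for $l$, so the signs differ.

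Lemma 5 shows that each straightened action separately agrees with ours after changing the signs of basis vectors. The correction only makes the two normalisations compatible, and it does not affect $\mathfrak A$.

## 3. Erasing phantom facets

Fix $\zeta$ with $\zeta^2=-1$ in an extension of $K$. It will disappear in Proposition 3.

Let $f$ be a closed foam or a foam between closed webs. Colour the complement of $\hat f$ in checkerboard fashion, with the outside white. Let $P_0$ and $P_1$ be the unions of the phantom facets in the white and black regions. Give each seam the colour of its phantom facet.

The orientation of a thin facet gives it a normal direction. At a seam, exactly one of the two thin normals points into the wedge between the thin sheets. Choose the global convention for normals so that this is the normal of the positive sheet. Let $S$ be the union of the thin facets whose normal points into black. The wedge and the phantom sheet have opposite colours, so:

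> At each seam, $S$ contains exactly one thin sheet: the positive one at a white seam, and the negative one at a black seam.

Regard $S,P_0,P_1$ as compact surfaces. Let $b(f)$ be the number of dots on $S$, and put
$$E(f)=\chi(S)+\chi(P_0)-\chi(P_1).$$

**Lemma 1.** *For every closed foam $F$,*
$$\langle F\rangle=(-1)^{b(F)}\,\zeta^{E(F)}\,Z(\hat F).\tag{1}$$

*Proof.* Suppose there are $m_0$ white and $m_1$ black seams, and let $m=m_0+m_1$. A connected surface of genus $g$ with $r$ boundary circles satisfies $(-1)^{g+r-1}=\zeta^{\chi-r}$. Hence the phantom facets contribute $\zeta^{\chi(P_0)+\chi(P_1)-m}$.

If such a surface is thin and has $h$ dots, its value in $A^{\otimes r}$ is homogeneous of polynomial degree $h+g+r-1$. Applying the bar to all tensor factors belonging to $S$ therefore costs the sign $(-1)^{b(F)}\zeta^{\chi(S)-m}$.

After this, the contraction at a black seam is $\varepsilon(yz)$, and at a white seam it is $\varepsilon(\bar y\bar z)=-\varepsilon(yz)$. Contracting by $\varepsilon(yz)$ everywhere gives $Z(\hat F)$. Thus
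$$\langle F\rangle=(-1)^{b(F)+m_0}\,\zeta^{\chi(S)+\chi(P_0)+\chi(P_1)-2m}\,Z(\hat F).$$
Finally, $(-1)^{m_0}\zeta^{-2m}=(-1)^{m_1}=\zeta^{-2\chi(P_1)}$, because $P_1$ is orientable with $m_1$ boundary circles. ∎

For a foam $f:W\to W'$ between closed webs, not yet taken modulo relations, define
$$\operatorname{eu}(f)=E(f)-E(\mathrm{id}_W),\qquad
\boxed{\ \Theta(f)=(-1)^{b(f)}\,\zeta^{\operatorname{eu}(f)+c(\hat W)-c(\hat W')}\,Z(\hat f).\ }\tag{2}$$
So $\operatorname{eu}$ uses Euler characteristics relative to the source. By inclusion–exclusion it is additive under both compositions. Hence
$$\Theta(g\circ f)=\Theta(g)\Theta(f),\qquad \Theta(f\otimes g)=\Theta(f)\otimes\Theta(g).$$

We can compute $\operatorname{eu}$ locally. Identity parts contribute nothing, and a disc meeting the source in $r$ arcs has relative Euler characteristic $1-r$. Of two adjacent thin facets, exactly one lies in $S$. The descriptions in §2.2 therefore give
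$$\operatorname{eu}(\text{digon birth})=1,\qquad
\operatorname{eu}(\text{square birth})=\begin{cases}2&\text{if the phantom side is white,}\\ 0&\text{if it is black.}\end{cases}\tag{3}$$

## 4. The cup basis

**Lemma 2.** *Every closed web $W$ reduces to $\mathbf 1$ by removing squares and digons that lie inside innermost thin circles. If $q_W(C)$ squares are used for the circle $C$, then $C$ carries $4q_W(C)+2$ vertices.*

*Proof.* If there is no thin circle, $W$ is isotopic to $\mathbf 1$. Otherwise, let $C$ be an innermost one. Its interior contains only phantom chords, so some face inside it meets at most one chord.

Since $W$ is upward oriented, this face lies between two upward paths from a split to a merge. Along each path, thin and phantom edges alternate, beginning and ending with a thin edge. The face is therefore a digon or a square.

A digon is the whole interior of $C$, and removing it removes $C$ and its two vertices. Removing a square removes four vertices of $C$. Both moves leave an upward web and do not affect other circles. Now use induction. ∎

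Fix such a reduction. Reversing it gives a foam $U:\mathbf 1\to W$, composed of births, whose thin surface is a union of discs. For a set $I$ of circles, obtain $U_I$ by putting a dot on the negative sheet of the digon birth of each $C\in I$. For $f:\mathbf 1\to W$, we identify $\Theta(f)$ with its value at $1$.

**Proposition 3.** *The $U_I$ form a basis of $\mathcal F(W)$, and $\Theta$ induces a graded $K$-linear isomorphism $\mathcal F(W)\to Z(\hat W)$. Explicitly,*
$$\Theta(U_I)=(-1)^{\sum_C\delta(C)q_W(C)}\prod_{C\in I}(-1)^{\delta(C)}X_C.\tag{4}$$

*Proof.* *The formula.* By (2) and (3), a digon birth has scalar $\zeta^{1-1}=1$. The phantom side of a square inside $C$ has colour $1-\delta(C)$, so its birth has scalar $(-1)^{\delta(C)}$. The seam of the digon birth of $C$ has colour $\delta(C)$, so the dot lies on $S$ exactly when $\delta(C)=1$. This proves (4).

*$\Theta$ respects the relations.* Close a foam $h:\mathbf 1\to\mathbf 1$ with $\ell$ white phantom discs. The result has $E=\operatorname{eu}(h)+2\ell$, so by Lemma 1 it evaluates to $(-1)^\ell\Theta(h)$.

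Consequently, if a linear combination $f$ of foams vanishes in $\mathcal F(W)$, then $\Theta(g)\Theta(f)=0$ for every foam $g:W\to\mathbf 1$. Take for $g$ the dotted reflections of $U$. Their thin surfaces are unions of discs, so the functionals $\Theta(g)$ span the dual of $Z(\hat W)\otimes K(\zeta)$. Hence $\Theta(f)=0$.

*The $U_I$ span.* Applying (R4), (R5) and (R1) along the reduction gives $\mathrm{id}_W=\sum_I U_I\circ g_I$ for some $g_I:W\to\mathbf 1$. Thus $f=\sum_I U_I\circ(g_I\circ f)$. Each $g_I\circ f$ is an endomorphism of $\mathbf 1$, hence a scalar by the appendix.

By (4), $\Theta$ sends this spanning family to a $K$-basis of $Z(\hat W)$ and preserves degrees. ∎

## 5. The two products

For a cup $\gamma$ with left end $i$, let $a(\gamma)\in\{0,1\}$ be the colour just outside it. Thus $a(\gamma)\equiv p(i)-1 \pmod 2$. For a cup diagram $\mu$, put
$$\kappa(\mu)=\sum_{\gamma\in\mu}a(\gamma)\,(s(\gamma)-1).$$
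Let $\Sigma_\mu:D_1\mu^*\mu D_2\to D_1D_2$ be the cobordism with one saddle for each of the $n$ cups of $\mu$. If $N$ of the saddles are splits, the number of circles drops by $n-2N$, so $N$ does not depend on their order. Define
$$y*z=(-1)^{\kappa(\mu)+N}\,Z(\Sigma_\mu)(y\otimes z),\qquad y\in Z(D_1\mu^*),\ z\in Z(\mu D_2).$$
We show that the foam product and the arc product are both $*$.

### The foam product

Construct $w(\mu)$ from the top down. Take an innermost cup, move its left end to the right past all entries between its ends, and join the ends at a split vertex. Repeat, and finally slide the phantom strands to $2\omega_\ell$. These moves do not change the positions $p$ of the other ends.

Passing an entry $2$ takes one rung, with one split and one merge. The phantom edge of that merge leaves on the inner side of the cup. So each cup $\gamma$ carries $d(\gamma)=2s(\gamma)-1$ vertices. Of these, $s(\gamma)-1$ are merges, and their phantom edges have colour $1-a(\gamma)$.

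**Lemma 4.** *Let $v=w(\mu)$. For any webs $W_1,W_2$ and any $f\in\mathcal F(W_1v^*)$, $g\in\mathcal F(vW_2)$, we have $\Theta(fg)=\Theta(f)*\Theta(g)$.*

*Proof.* The thin surface of $M_v$ is $\Sigma_\mu$, and $M_v$ has one disc facet for each edge of $v$. The discs of the $\ell$ bottom edges meet the source in one arc and contribute nothing. All others meet it in two arcs and have relative Euler characteristic $-1$. Every phantom edge other than the bottom ones starts at a merge.

A cup with parameters $a,s$ has $2s$ thin edges, of which $s$ belong to $S$. Its merges start $s-1$ phantom edges of colour $1-a$. It therefore contributes
$$-s+(-1)^a(s-1)=-1-2a(s-1)$$
to $\operatorname{eu}(M_v)$. Hence $\operatorname{eu}(M_v)=-n-2\kappa(\mu)$, and the scalar in (2) is
$$\zeta^{-n-2\kappa(\mu)+(n-2N)}=(-1)^{\kappa(\mu)+N}.\qquad ∎$$

### The arc product

Following (4), define a potential $\varphi$ and a graded isomorphism $\Psi:V(D)\to Z(D)$ by
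$$\varphi(D)=\sum_C\delta(C)q(C),\qquad \Psi(Y_I)=(-1)^{\varphi(D)}\prod_{C\in I}(-1)^{\delta(C)}X_C.\tag{5}$$
Under $\Psi$, multiplication by $x_z$ becomes multiplication by $(-1)^{p(z)}X_C$, where $z\in C$.

**Lemma 5.** *For $y\in V(D_1\mu^*)$ and $y'\in V(\mu D_2)$, we have $\Psi(yy')=\Psi(y)*\Psi(y')$.*

*Proof.* Consider one surgery $D\to D'$ at a cup with parameters $a,s$. Put $\sigma=0$ for a merge and $\sigma=1$ for a split. Three circles are involved, counting those before and after. All other circles keep their $\delta$ and $q$. Congruences below are modulo 2.

The total length drops by $2(2s-1)$. So $q(C)=q(C_1)+q(C_2)+1-s$ for a merge, and $q(C_1)+q(C_2)=q(C)-s$ for a split. In both cases,
$$\sum_{\text{three circles}}q\equiv s+1+\sigma.\tag{6}$$

The surgery takes place in a region of colour $a$. Hence the involved circles with $\delta\ne a$ are as follows, and (6) gives the last column.

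| surgery | circles with $\delta\neq a$ | sum of their $q$ |
|---|---|---|
| non-nested merge | none | $0$ |
| nested merge | all but $C_{\rm in}$ | $q(C_{\rm in})+s+1$ |
| non-nested split | all three | $s$ |
| nested split | $C_{\rm in}$ | $q(C_{\rm in})$ |

The last column is exactly $\tau$. Therefore
$$\varphi(D)+\varphi(D')\equiv a(s+1+\sigma)+\tau .$$

Also, $x_i-x_j$ corresponds to $(-1)^{a+1}(X_{C_1}+X_{C_2})$. So $\Psi$ turns the surgery map into $Z(\text{saddle})$ times the sign with exponent
$$\varphi(D)+\varphi(D')+\tau+\sigma(a+1)\equiv a(s-1)+\sigma .$$
Summing over the cups of $\mu$ gives $\kappa(\mu)+N$. ∎

## 6. Proof of the Theorem

**The algebras.** Put $\Phi=\Psi^{-1}\Theta$. By Proposition 3, it is a graded $K$-linear bijection $\mathfrak W^\circ\to\mathfrak A$. By Lemmas 4 and 5, it is multiplicative.

Moreover, a circle $C$ of $W=w(\lambda)w(\mu)^*$ carries $d(C)$ vertices, so $q_W(C)=q(C)$. Comparing (4) with (5) gives $\Phi(U_I)=Y_I$. Thus cup foams go to oriented circle diagrams with no further signs.

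**The bimodules.** Let $u:k\to l$ be any web with $\hat u$ isotopic to $t$. Lemmas 4 and 5 allow arbitrary outer webs and diagrams. So $\Psi^{-1}\Theta$ also gives a graded bijection
$$e_k\,\mathfrak W(u)\,e_l\;\cong\;\mathfrak A(t)\tag{7}$$
that intertwines both actions along $\Phi$. In particular, $\mathfrak A$ is associative and $\mathfrak A(t)$ is a bimodule.

**The other cup webs.** Let $u$ be any cup web with boundary $k$. Let $\lambda$ be formed by the arcs of $\hat u$, and put $v=w(\lambda)$. In the product
$$\mathcal F(uv^*)\otimes\mathcal F(vu^*)\to\mathcal F(uu^*)$$
all saddles are merges. By Lemma 4 the product is surjective, so $1_u\in\mathfrak W_ke_k\mathfrak W_k$. Hence
$$\mathfrak W_ke_k\mathfrak W_k=\mathfrak W_k.\tag{8}$$

Suppose in addition that $\hat u=\lambda$. The four spaces $1_x\mathfrak W_k1_y$ with $x,y\in\{u,v\}$ are then nonnegatively graded and one-dimensional in degree zero. Thus $1_u=fg$ with $f\in 1_u\mathfrak W_k1_v$ and $g\in 1_v\mathfrak W_k1_u$ of degree zero. The nonzero idempotent $gf$ must equal $1_v$, so $u\cong v$ in degree zero. Therefore $\Phi$, (7) and (8) carry over to any other choice of the webs $w(\lambda)$, including that of [EST].

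**The 2-categories.** By (8), multiplication
$$\mathfrak W_ke_k\otimes_{e_k\mathfrak W_ke_k}e_k\mathfrak W_k\to\mathfrak W_k$$
is surjective. It is also injective. Indeed, suppose $\sum_i f_ig_i=0$, and write a left local unit for the $f_i$ as $\sum_j y_jz_j$ with $y_j\in\mathfrak W_ke_k$ and $z_j\in e_k\mathfrak W_k$. Then
$$\sum_i f_i\otimes g_i=\sum_{i,j}y_j\otimes z_jf_ig_i=0.$$

It follows that $M\mapsto e_kMe_l$ is an equivalence of graded bimodule categories, with quasi-inverse $L\mapsto\mathfrak W_ke_k\otimes L\otimes e_l\mathfrak W_l$. It also follows that the natural maps
$$e_kMe_l\otimes_{e_l\mathfrak W_le_l}e_lM'e_m\to e_k(M\otimes_{\mathfrak W_l}M')e_m$$
are isomorphisms. They are induced by inclusions, so they respect associativity and units.

Together with $\Phi$, this gives a 2-functor that is bijective on objects and fully faithful on 2-morphisms. Every composite matching is the thin part of a web, and the thin part of every web is isotopic to a composite matching. So (7) matches the two families of generating 1-morphisms up to isomorphism, and hence also their sums and tensor products. The 2-functor is the required equivalence. ∎

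## Appendix. Endomorphisms of $\mathbf 1$ are scalars

This standard fact says that the relations suffice to evaluate foams with no thin boundary. We include a proof for embedded foams, ignoring signs throughout.

We use two classical consequences of the loop theorem and Alexander's theorem [Ha]. A compact surface properly embedded in a 3-ball becomes a union of spheres and discs after finitely many compressions along embedded discs. The spheres bound balls, and a system of discs is determined up to isotopy by its boundary.

*Band moves.* Let an arc $\alpha$ in a thin facet join two seam points whose phantom sheets lie on the same side of the thin surface. We claim that the seams may be surgered along $\alpha$, joining the phantom sheets by a band.

By (R1) and (R3), we may attach a phantom tube on the opposite side, with its feet just beyond the ends of $\alpha$. The transverse slice through $\alpha$ now contains a square, whose phantom side is the underside of the tube. Relation (R5) performs the desired surgery and turns the tube into a small disc with one foot. Remove that disc by (R3) and (R1).

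*Compressing the thin surface.* Let $f:\mathbf 1\to\mathbf 1$ be a foam, and let $\Delta$ be a compressing disc for $\hat f$ in general position. The phantom facets meet $\Delta$ in chords and circles. Along $\partial\Delta$, the seam points alternate between merges and splits, and each chord joins a merge to a split.

If there are seam points on $\partial\Delta$, two consecutive ones have their phantom sheets on the same side. This is clear if there are no chords. Otherwise, an outermost chord cuts off an even number of points, all with their sheets outside $\Delta$. Take two consecutive ones, or the ends of the chord if there are none.

A band move removes these two points. Repeating this clears $\partial\Delta$. By (R2) we then remove the phantom circles in $\Delta$, innermost first, and cut the thin neck. We may therefore assume that $\hat f$ is a union of spheres.

*Conclusion.* Remove the seams on these spheres, innermost first, by (R1) and (R3). The foam is now a surface. Compress its phantom components by (R2), and remove all spheres, innermost first, by (R1). What remains is a scalar times $\ell$ phantom discs, which are isotopic to $\mathrm{id}_{\mathbf 1}$. ∎
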